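\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\dett}{\mathrm{det}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}

\title{A cubic identity for the group hyperdeterminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frobenius factored the determinant of the multiplication table of a finite group. Amanov recently factored Cayley's combinatorial hyperdeterminant of the $d$-fold table for every even $d$. We give a short proof of Amanov's theorem, including the exact constant and its sign. The alternating tensor $\omega$ built from a basis of an algebra satisfies $\omega^3=c\,\omega$, and this reduces every even $d$ to $d=2$. For a group, $\pm c$ is the mean square of the group determinant at a Gaussian vector, which the Gram--Schmidt process evaluates. The same identity shows that for $d\ge4$ the hyperdeterminant of an algebra is nonzero exactly when the algebra is semisimple.
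\end{abstract}
\maketitle

\section{Introduction}

Attach a variable $x_g$ to each element of a finite group $G=\{g_1,\ldots,g_n\}$. Dedekind asked how the \textit{group determinant} $\det(x_{g_ig_j})$ factors, and Frobenius answered in 1896. To state the answer, choose a set $\widehat G$ of unitary representatives for the irreducible representations of $G$, and put
$$
 n_\rho=\dim\rho,\qquad \rho(x)=\sum_{g\in G}x_g\,\rho(g),\qquad t=\#\{g\in G: g=g^{-1}\}.
$$

\begin{theorem}[Frobenius \cite{frob}]\label{th:frob}
We have $\det(x_{g_ig_j})=(-1)^{(n-t)/2}\prod_{\rho\in\widehat G}\det(\rho(x))^{n_\rho}$.
\end{theorem}

For even $d\ge2$, Cayley's \textit{combinatorial hyperdeterminant} \cite{cay} of an array $X=(X_{i_1,\ldots,i_d})$ with indices in $\{1,\ldots,n\}$ is
\begin{equation}\label{eq:hdet}
 \dett_d(X)=\frac1{n!}\sum_{\sigma_1,\ldots,\sigma_d\in S_n}\sgn(\sigma_1\cdots\sigma_d)\prod_{i=1}^nX_{\sigma_1(i),\ldots,\sigma_d(i)}.
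\end{equation}
When $d=2$ it is the usual determinant. Amanov \cite[Theorem 1.2]{am} evaluated it at the \textit{group tensor} $C^G(x)$, whose entries are $x_{g_{i_1}\cdots g_{i_d}}$. His formula involves the product of the hook lengths of a $k\times k$ square,
$$
 h_{k\times k}=\prod_{i=0}^{k-1}\frac{(k+i)!}{i!}.
$$

\begin{theorem}[Main theorem; Amanov]\label{th:main}
Let $G$ be a group of order $n$ and let $d\ge2$ be even. Then
$$
 \dett_d(C^G(x))=H_G\prod_{\rho\in\widehat G}\det(\rho(x))^{n_\rho},
$$
where
$$
 H_G=(-1)^{\frac d2\cdot\frac{n-t}2}\Bigg(n^n\prod_{\rho\in\widehat G}\frac{h_{n_\rho\times n_\rho}}{n_\rho^{\,n_\rho^2}}\Bigg)^{\frac d2-1}.
$$
\end{theorem}

\begin{remark}
In \cite{am} the denominator is printed as $n_\rho^{n_\rho}$. This is a misprint, which matters when $G$ is non-abelian and $d\ge4$. The proof there produces the factor $(n/n_\rho)^{n_\rho^2(d/2-1)}$, and the square is lost in its last display. Example~\ref{ex:s3} checks the corrected value for $S_3$.
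\end{remark}

The only earlier proof we know is the original one. It block-diagonalizes the $d$-way tensor by a Fourier transform in every mode and finds the sign of the squared Fourier determinant. It then uses multiplicativity of $\dett_d$ to pass to matrix multiplication tensors, and matches the terms of their hyperdeterminants with those of a power of a Young symmetrizer. The proof below needs none of these four steps. It consists of one identity and one Gaussian moment, both proved here. From representation theory it takes only the decomposition of the regular representation and Schur orthogonality.

\subsection{The cubic identity}
The hyperdeterminant is a linear function of the $d$-th power of the element
$$
 \omega=\sum_{\sigma\in S_n}\sgn(\sigma)\,g_{\sigma(1)}\otimes\cdots\otimes g_{\sigma(n)}
$$
of the algebra $(\C G)^{\otimes n}$. Since $\omega$ is alternating, so is $\omega^3$. The alternating tensors form a line, so $\omega^3=c\,\omega$ for a scalar $c$, and $\dett_d=c^{d/2-1}\dett_2$. This already explains why the factors of Frobenius reappear for every even $d$. Theorem~\ref{th:red} proves the identity for any algebra and expresses $c$ as a Gaussian mean. We have not found this theorem in the literature.

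Its ingredients do have precedents. Luque and Thibon \cite{lt} write Hankel hyperdeterminants as integrals of even powers of the Vandermonde determinant, which is the analogue of $\omega$ for polynomials in one variable. Huber and Procesi \cite{hp} study alternating tensor polynomials of matrices, among them $\omega$ for a matrix algebra, and also exploit the fact that the top exterior power is a line. In \cite{am}, the dependence on $d$ comes from a relation of the same kind, the quasi-idempotence of the Young symmetrizer.

\subsection{The constant}
For a group, $\pm c$ turns out to be the mean square of the group determinant at a complex Gaussian vector. We evaluate it from two known facts, and include their short proofs. The Fourier blocks of such a vector are independent Gaussian matrices (Adamczak \cite[Section 3]{ad}). The squared modulus of a Gaussian determinant is a product of independent gamma variables (Goodman \cite{good}). The value of the mean square is not new either. It is the value at $0$ of the $b$-function of the group determinant, which can be obtained from the Cayley and Capelli identities; see Yamaguchi \cite[Theorem 1.9]{yam} and the references there.

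\subsection{Algebra tensors}
Amanov also evaluated $\dett_d$ on matrix algebras and on semisimple algebras, and proved that for $d\ge4$ it vanishes on all other associative algebras \cite[Theorems 1.4--1.6]{am}. Each of these follows from the cubic identity in a few lines. In the nonsemisimple case he proves the stronger fact that the tensor is unstable, which we do not recover.

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:cubic} proves the cubic identity, and Section~\ref{sec:const} computes the constant and finishes the proof of Theorem~\ref{th:main}. Section~\ref{sec:alg}, which is not needed for that theorem, treats other algebras.

\section{Preliminaries}\label{sec:pre}

\subsection{Algebras and their tensors}
Let $A$ be an associative algebra over $\C$ with basis $a_1,\ldots,a_n$. We identify $z\in\C^n$ with $\sum_iz_ia_i\in A$, and let $\ell_z$ be the linear form on $A$ with $\ell_z(a_i)=z_i$. The \textit{algebra tensor} $C^A(x)$ has entries $\ell_x(a_{i_1}\cdots a_{i_d})$. For $A=\C G$ with basis $G$, it is $C^G(x)$. Two ordinary determinants will be used:
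$$
 \Theta(x)=\det\big(\ell_x(a_ia_j)\big)_{i,j},\qquad N(z)=\det(A\to A,\ b\mapsto zb).
$$

\subsection{Gaussian vectors}
A random vector $z\in\C^m$ is \textit{standard Gaussian} if it has density $\pi^{-m}e^{-\|z\|^2}$. Its coordinates are independent, and $Uz$ is again standard Gaussian for every unitary $U$. For multi-indices $\alpha,\beta$, integration in polar coordinates gives
\begin{equation}\label{eq:mono}
 \E\big[\bar z^{\alpha}z^{\beta}\big]=\delta_{\alpha\beta}\,\alpha!,\qquad\text{where }\alpha!=\alpha_1!\cdots\alpha_m!.
\end{equation}

\section{The cubic identity}\label{sec:cubic}

We work in the algebra $A^{\otimes n}$, with factorwise multiplication, and put
$$
 \omega=\sum_{\sigma\in S_n}\sgn(\sigma)\,a_{\sigma(1)}\otimes\cdots\otimes a_{\sigma(n)}.
$$

\begin{theorem}\label{th:red}
Let $z\in\C^n$ be standard Gaussian and let $c=\E[\Theta(\bar z)N(z)]$. Then $\omega^3=c\,\omega$, and for every even $d\ge2$,
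$$
 \dett_d(C^A(x))=c^{\,d/2-1}\,\Theta(x).
$$
\end{theorem}

\begin{proof}
For $b_1,\ldots,b_n\in A$ we have Wick's formula
$$
 \E\big[\ell_{\bar z}(b_1)\cdots\ell_{\bar z}(b_n)\,z^{\otimes n}\big]=\sum_{\pi\in S_n}b_{\pi(1)}\otimes\cdots\otimes b_{\pi(n)}.
$$
Indeed, by multilinearity we may take $b_i=a_{k_i}$. By \eqref{eq:mono}, the coefficient of $a_{j_1}\otimes\cdots\otimes a_{j_n}$ on either side is then $\alpha!$ if the lists $(j_i)$ and $(k_i)$ have the same vector of multiplicities $\alpha$, and $0$ otherwise.

Apply this formula to each term of $\Theta(\bar z)=\sum_\sigma\sgn(\sigma)\prod_i\ell_{\bar z}(a_ia_{\sigma(i)})$. Substituting $\tau=\sigma\pi$, we get
$$
 \E\big[\Theta(\bar z)\,z^{\otimes n}\big]=\sum_{\pi,\tau\in S_n}\sgn(\pi)\,\sgn(\tau)\bigotimes_{i=1}^na_{\pi(i)}a_{\tau(i)}=\omega^2.
$$
Every linear map $T:A\to A$ satisfies $T^{\otimes n}\omega=\det(T)\,\omega$. In particular $z^{\otimes n}\omega=N(z)\,\omega$. Multiplying the last display by $\omega$ on the right therefore gives $\omega^3=c\,\omega$.

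Finally, expanding $\omega^d$ and comparing with \eqref{eq:hdet} gives
\begin{equation}\label{eq:power}
 n!\,\dett_d(C^A(x))=\ell_x^{\otimes n}(\omega^d).
\end{equation}
Now use $\omega^d=c^{\,d/2-1}\omega^2$, and note that \eqref{eq:power} for $d=2$ reads $n!\,\Theta(x)=\ell_x^{\otimes n}(\omega^2)$.
\end{proof}

\section{The constant}\label{sec:const}

\begin{lemma}\label{lem:moment}
If $Z\in\C^{k\times k}$ is standard Gaussian, then $\E|\det Z|^{2k}=h_{k\times k}$.
\end{lemma}

\begin{proof}
For a standard Gaussian $w\in\C^m$, the multinomial theorem and \eqref{eq:mono} give
$$
 \E\|w\|^{2k}=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,\alpha!=k!\binom{k+m-1}{k}=\frac{(k+m-1)!}{(m-1)!}.
$$
By Gram--Schmidt, $|\det Z|=r_1\cdots r_k$, where $r_j$ is the distance from the $j$-th column to the span of the earlier ones. Condition on those earlier columns, which are almost surely linearly independent. By unitary invariance, $r_j$ is then distributed as $\|w\|$ with $m=k-j+1$. Integrating out the columns from last to first gives the product of the moments above over $m=1,\ldots,k$, which is $h_{k\times k}$.
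\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $A=\C G$ with basis $G$, and let $\varepsilon=(-1)^{(n-t)/2}$. Left multiplication by $x$ has matrix $(x_{g_ig_j^{-1}})$. Permuting its columns by $g\mapsto g^{-1}$, a product of $(n-t)/2$ transpositions, gives $(x_{g_ig_j})$. Also, the regular representation contains each $\rho$ exactly $n_\rho$ times. Hence
$$
 \Theta(x)=\varepsilon N(x),\qquad N(x)=\prod_{\rho\in\widehat G}\det(\rho(x))^{n_\rho},
$$
which is Theorem~\ref{th:frob}. As $N$ has integer coefficients, $c=\varepsilon\,\E|N(z)|^2$, and Theorem~\ref{th:red} becomes
\begin{equation}\label{eq:group}
 \dett_d(C^G(x))=\varepsilon^{d/2}\big(\E|N(z)|^2\big)^{d/2-1}N(x).
\end{equation}
Schur orthogonality says that the map $z\mapsto(Z_\rho)_{\rho\in\widehat G}$, where $Z_\rho=\sqrt{n_\rho/n}\,\rho(z)$, is unitary. So the $Z_\rho$ are independent standard Gaussian matrices. By Lemma~\ref{lem:moment} and $\sum_\rho n_\rho^2=n$,
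$$
 \E|N(z)|^2=\prod_{\rho\in\widehat G}\Big(\frac n{n_\rho}\Big)^{n_\rho^2}\,\E|\det Z_\rho|^{2n_\rho}
 =n^n\prod_{\rho\in\widehat G}\frac{h_{n_\rho\times n_\rho}}{n_\rho^{\,n_\rho^2}}.
$$
Substituting this into \eqref{eq:group} proves the theorem.
\end{proof}

\begin{remark}
If $N(x)=\sum_\alpha N_\alpha x^\alpha$, then $\E|N(z)|^2=\sum_\alpha\alpha!\,N_\alpha^2$. So \eqref{eq:group} shows that $H_G\ne0$ without any representation theory. For $G=\mathbb Z/3\mathbb Z$ we have $N=x_0^3+x_1^3+x_2^3-3x_0x_1x_2$, and the sum is $3\cdot3!+9=3^3$.
\end{remark}

\begin{example}\label{ex:s3}
Let $G=S_3$ and $d=4$. Let $u_0,u_1,u_2$ and $v_0,v_1,v_2$ be the unitary discrete Fourier transforms of the variables on the two cosets of the subgroup of order $3$. Then
$$
 N=27\,(u_0^2-v_0^2)\,(u_1u_2-v_1v_2)^2.
$$
By \eqref{eq:mono} and \eqref{eq:group}, $H_G=27^2\,(2+2)\,(4+4+4)=34992$. This equals $6^6\cdot12/2^4$, as Theorem~\ref{th:main} asserts. The denominator $2^2$ would give $139968$.
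\end{example}

\section{Algebra tensors}\label{sec:alg}

\subsection{Semisimple algebras}
For semisimple $A$, fix an isomorphism $\Phi$ from $A$ onto $B=\bigoplus_\rho\mathrm{Mat}(n_\rho,\C)$. Give $B$ the basis of matrix units $E^\rho_{ij}$, and compute $\det\Phi$ in the chosen bases of $A$ and $B$. Let $y^\rho$ be the matrix with entries $y^\rho_{ij}=\ell_x(\Phi^{-1}E^\rho_{ij})$, and let $s=\sum_\rho\binom{n_\rho}2$.

\begin{theorem}[cf.\ {\cite[Theorems 1.4 and 1.5]{am}}]\label{th:ss}
For semisimple $A$ and even $d\ge2$,
$$
 \dett_d(C^A(x))=(-1)^{sd/2}\,\det(\Phi)^d\,\Big(\prod_\rho h_{n_\rho\times n_\rho}\Big)^{d/2-1}\prod_\rho\det(y^\rho)^{n_\rho}.
$$
\end{theorem}

\begin{proof}
We have $\ell_x=\ell_y\circ\Phi$, and $\Phi^{\otimes n}$ sends the alternating tensor of $A$ to $\det\Phi$ times that of $B$. By \eqref{eq:power}, $\dett_d(C^A(x))=\det(\Phi)^d\,\dett_d(C^B(y))$.

In $B$, the matrices defining $N(y)$ and $\Theta(y)$ are block diagonal. In the block $\rho$, their entries at $((i,j),(k,l))$ are $y^\rho_{ik}\delta_{jl}$ and $y^\rho_{il}\delta_{jk}$ respectively. They differ by the column permutation $(k,l)\mapsto(l,k)$, so
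$$
 \Theta(y)=(-1)^sN(y),\qquad N(y)=\prod_\rho\det(y^\rho)^{n_\rho}.
$$
Lemma~\ref{lem:moment} gives $c=(-1)^s\prod_\rho h_{n_\rho\times n_\rho}$ for $B$, and Theorem~\ref{th:red} finishes the proof.
\end{proof}

In particular, the iterated matrix multiplication tensor $\mathrm{tr}(X_1\cdots X_d)$ on $k\times k$ matrices has hyperdeterminant $(-1)^{\frac d2\binom k2}h_{k\times k}^{d/2-1}$. Up to sign, the constant in Theorem~\ref{th:ss} is the one derived in \cite[Section 5.2]{am}. The further factor in the statement of \cite[Theorem 1.5]{am} should be omitted.

\subsection{Nonsemisimple algebras}

\begin{theorem}[{\cite[Theorem 1.6]{am}}]
For even $d\ge4$, the polynomial $\dett_d(C^A(x))$ is zero if and only if $A$ is not semisimple.
\end{theorem}

\begin{proof}
If $A$ is semisimple, the polynomial is nonzero by Theorem~\ref{th:ss}. Otherwise $A$ has an ideal $J\ne0$ with $J^r=0$ for some $r$. A change of basis only rescales $\omega$, so in proving that $\omega$ is nilpotent we may assume $a_1\in J$. In each term of $\omega^{2nr+1}$, the element $a_1$ occurs $2nr+1$ times among $n$ tensor factors. One of these factors therefore lies in $J^r=0$. Thus $c^{nr}\omega=\omega^{2nr+1}=0$, so $c=0$, and Theorem~\ref{th:red} applies.
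\end{proof}

\begin{thebibliography}{9}

\bibitem{ad}
Adamczak, R. (2017).
Random non-Abelian $G$-circulant matrices. Spectrum of random convolution operators on large finite groups.
arXiv:1712.04772.

\bibitem{am}
Amanov, A. (2026).
Group and algebra hyperdeterminant.
arXiv:2603.14378.

\bibitem{cay}
Cayley, A. (1843).
On the theory of determinants.
\textit{Transactions of the Cambridge Philosophical Society}, \textbf{8}, 1--16.

\bibitem{frob}
Frobenius, G. (1896).
\"Uber die Primfactoren der Gruppendeterminante.
\textit{Sitzungsberichte der K\"oniglich Preussischen Akademie der Wissenschaften zu Berlin}, 1343--1382.

\bibitem{good}
Goodman, N. R. (1963).
The distribution of the determinant of a complex Wishart distributed matrix.
\textit{Annals of Mathematical Statistics}, \textbf{34}, 178--180.

\bibitem{hp}
Huber, F., Procesi, C. (2020).
Tensor polynomial identities.
arXiv:2011.04362.

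\bibitem{lt}
Luque, J.-G., Thibon, J.-Y. (2003).
Hankel hyperdeterminants and Selberg integrals.
\textit{Journal of Physics A: Mathematical and General}, \textbf{36}(19), 5267.

\bibitem{yam}
Yamaguchi, N. (2026).
Invariant rings of Frobenius polarization operators and normal cores of subgroups.
arXiv:2611.27752.

\end{thebibliography}
\end{document}
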